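\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{algorithm}[proposition]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[K3 surfaces of genus 11 and Noether--Lefschetz divisors]{K3 surfaces of genus 11 from rational curves, and unirational Noether--Lefschetz divisors}
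\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Hoff and Staglian\`o. We obtain the equations of the general $K3$ surface of genus $11$ from eleven binary quadrics, by computing the syzygies of a rational curve and solving two linear systems. The proof needs no degeneration to singular surfaces and no machine computation. We also find three unirational Noether--Lefschetz divisors in every genus $g\ge 3$, using only double covers and hypersurfaces, and we deduce that the number of such divisors is unbounded as $g$ varies.
\end{abstract}

\maketitle

\section*{Introduction}

The birational type of the moduli space $\cF_g$ of complex quasi-polarized $K3$ surfaces depends on the genus $g$. It is unirational in small genus, mainly by work of Mukai, and of general type for $g\ge 63$ by \cite{GHS}. Hoff and Staglian\`o \cite{HS} proved two main theorems on rational parametrizations of these spaces and of their divisors. The purpose of this note is to simplify the proofs of both. The first one concerns divisors.

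\begin{maintheorem}
For every $g\ge 3$, the space $\cF_g$ contains three distinct unirational Noether--Lefschetz divisors.
\end{maintheorem}

The proof in \cite{HS} uses elliptic pencils of degree $3$, $4$ and $5$. It rests on structure theorems in codimension up to $3$ and on the moduli counts of \cite[Section 9]{JK}. We take pencils of degree $1$, $2$ and $3$ instead. The resulting families are classical (see \cite{SD,Mir,JK}), and each of them is a single linear system. They also show that the number of unirational Noether--Lefschetz divisors is not bounded independently of $g$, as was expected in \cite{HS} (see Corollary~\ref{many}).

As in \cite{HS}, we call $\cF_g$ \emph{explicitly unirational} if there is a dominant rational map from an affine space to $\cF_g$, together with an algorithm that returns the equations of the surface attached to a general point. The second theorem concerns genus $11$, and we prove it in the following form.

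\begin{maintheorem}
Let $q_1,\dots,q_{11}$ be general binary quadrics. The image of
\[
(1/q_1:\dots:1/q_{11})\colon\PP^1\longrightarrow\PP^{10}
\]
is a hyperplane section of a $K3$ surface of genus $11$, whose equations are computed by Algorithm~\ref{algo}. This defines a dominant rational map $\Aff^{33}\dashrightarrow\cF_{11}$. In particular, $\cF_{11}$ is explicitly unirational.
\end{maintheorem}

In \cite{HS}, the surface is extracted from the base locus of a birational map from $\PP^4$ to a special Gushel--Mukai fourfold. Our argument is a parameter count. Both $K3$ surfaces of genus $11$ and rational curves with $11$ nodes have $19$ moduli, and a general such surface has such a curve as a hyperplane section. It is therefore enough to compute the surface from the curve.

The idea of recovering the surface from a hyperplane section is due to Mukai \cite{Muk}, and the approach through Gaussian maps to Ciliberto, Lopez and Miranda \cite{CLM}. The closest earlier work is that of Ciliberto--Dedieu \cite{CD} and Barros \cite{Ba} on nodal sections. In particular, Barros shows that a general irreducible curve of arithmetic genus $11$ with $\delta\le 9$ nodes determines its $K3$ surface, and he derives unirationality results from this. The lifting of equations that we use is the method of Stevens and Wahl (see \cite[Section 7]{Wa} and \cite[Section 4]{CDS}). What we add is the explicit parametrization and a direct proof that the lifting works for \emph{every} hyperplane section of a general surface. That proof comes down to two short calculations, one on an intersection of three quadrics and one on a hypersurface in $\PP^1\times\PP^2$. The different approaches are compared in Section~\ref{comparison}.

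\section{Moduli spaces and projective models}\label{prelim}

We work over $\CC$. This section lists the standard facts on $K3$ surfaces that we use. None of them is specific to genus $11$.

\subsection{Noether--Lefschetz divisors}
The points of $\cF_g$ are the pairs $(S,L)$, where $S$ is a $K3$ surface and $L$ is a primitive nef class with $L^2=2g-2$. This space is irreducible of dimension $19$, and the surfaces of Picard rank at least $\rho$ form a countable union of subvarieties of dimension at most $20-\rho$ (see \cite{Huy}). A \emph{Noether--Lefschetz divisor} is an irreducible divisor of $\cF_g$ along which the Picard rank is at least $2$. Every even lattice of signature $(1,1)$ is the Picard lattice of a projective $K3$ surface \cite[Corollary 2.9]{Mor}.

\subsection{Linear systems}
The classes of elliptic curves on $S$ are the primitive nef classes $E$ with $E^2=0$. For such a class, $|E|$ is a base point free pencil and $H^1(\O_S(E))=0$. If $S$ has no $(-2)$-curves, then every effective class is nef, and it is ample if its square is positive \cite[Chapters 2 and 8]{Huy}.

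\begin{theorem}[{Saint-Donat \cite[Theorems 5.2, 6.1 and 7.2]{SD}}]\label{SD}
Let $H$ be a primitive ample class with $H^2\ge 8$ on a $K3$ surface $S$. Assume that $S$ contains no $(-2)$-curve and no elliptic curve $E$ with $H.E\le 3$. Then $|H|$ embeds $S$ as a projectively normal surface whose ideal is generated by quadrics.
\end{theorem}

\begin{theorem}[{Mori--Mukai \cite{MM}, Chen \cite[Theorem 1.1]{Ch}}]\label{rational}
For a very general $(S,L)\in\cF_g$ with $g\ge3$, the system $|L|$ contains an integral nodal rational curve.
\end{theorem}

\section{Overview of the constructions}

\subsection{Six families of elliptic $K3$ surfaces}
For $1\le k\le d\le 3$, Table~\ref{families} describes a family of $K3$ surfaces $S$ with an elliptic pencil $|E|$ and a nef class $A$ such that
\[
A^2=2k,\qquad A.E=d .
\]
For $d\le 2$, the surface $S$ is the double cover of a Hirzebruch surface $Y$ branched along a smooth member of $|B|=|-2K_Y|$. For $d=3$, it is a smooth member of $|B|=|-K_Y|$ on $Y=\PP(\cE_k)$, where $\cE_k=\O_{\PP^1}^{\,4-k}\oplus\O_{\PP^1}(1)^{k-1}$. In all cases $E$ is the pullback of the fiber class $\phi$ of $Y\to\PP^1$.

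\begin{table}[h]
\begin{tabular}{|c|c|l|c|c|}
\hline
$(d,k)$ & $Y$ & $A$ & $\dim|B|$ & $\dim\Aut Y$\\ \hline\hline
$(1,1)$ & $\FF_4$ & $\Gamma+2E$, with $\Gamma$ the reduced & $27$ & $9$\\
 & & preimage of the negative section & & \\ \hline
$(2,1)$ & $\FF_1$ & pullback of a line in $\PP^2$ & $24$ & $6$\\ \hline
$(2,2)$ & $\PP^1\times\PP^1$ & pullback of $\O(1,1)$ & $24$ & $6$\\ \hline
$(3,k)$ & $\PP(\cE_k)$ & tautological class $\xi|_S$ & $29$ & $11$\\ \hline
\end{tabular}
\medskip
\caption{\label{families}$K3$ surfaces with an elliptic pencil of degree $d\le3$}
\end{table}

\subsection{The algorithm in genus 11}
Let $U\subset\Aff^{33}$ be the open set of tuples $q=(q_1,\dots,q_{11})$ of quadratic forms in $s,t$ whose product has $22$ distinct zeros on $\PP^1$. For $q\in U$, let $C_q\subset\PP^{10}$ be the curve parametrized by
\[
x_i=\prod_{j\ne i}q_j(s,t),\qquad i=1,\dots,11 .
\]
We will apply the following procedure to $C=C_q$.

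\begin{algorithm}\label{algo}
The input is a curve $C\subset\PP^{10}$ with homogeneous ideal $I$.
\begin{enumerate}
\item Compute a basis $f=(f_1,\dots,f_{36})$ of the quadrics in $I$, and a matrix $R$ whose columns are homogeneous generators of the syzygies of $f$.
\item Find a row $u$ of $36$ linear forms, not in the span of the rows $\partial f/\partial x_1,\dots,\partial f/\partial x_{11}$, such that
\begin{equation}\label{first}
uR\equiv 0 \pmod I .
\end{equation}
\item Write $uR=fR'$, and find a row $c$ of $36$ constants such that
\begin{equation}\label{second}
cR\equiv uR'\pmod I .
\end{equation}
\end{enumerate}
The output is the subscheme of $\PP^{11}$ defined by the $36$ quadrics $f+x_0u+x_0^2c$.
\end{algorithm}

Conditions \eqref{first} and \eqref{second} are systems of linear equations for the coefficients of $u$ and of $c$. The second system does not depend on the choice of $R'$, because two choices differ by a matrix $RM$, and $uRM\equiv0$.

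\section{Unigonal, hyperelliptic and trigonal $K3$ surfaces}

\subsection{Parameter count}
We first justify the entries of Table~\ref{families}. Those for $d=2$ are immediate. On $\FF_4$ with negative section $\sigma$, a general branch curve is the disjoint union of $\sigma$ and a smooth member of $|3\sigma+12\phi|$, and $h^0(3\sigma+12\phi)=13+9+5+1=28$. Here $\Gamma^2=-2$ and $\Gamma.E=1$, so $A$ is nef of square $2$.

On $\PP(\cE_k)$, the classes $\xi$ and $-K_Y=3\xi+(3-k)\phi$ are base point free. A general member of $|-K_Y|$ is thus smooth, and it is a $K3$ surface because $H^1(\O_Y)=H^2(\O_Y)=0$. We have $A^2=3(k-1)+(3-k)=2k$. The bundle $(\Sym^3\cE_k)(3-k)$ has rank $10$, degree $20$ and no $H^1$, so $h^0(-K_Y)=30$. Finally, $\dim\Aut Y=3+h^0(\cE_k\otimes\cE_k^\vee)-1=11$.

\begin{proposition}\label{eighteen}
Each family in Table~\ref{families} has $18$ moduli, and its very general member satisfies $\Pic(S)=\ZZ A\oplus\ZZ E$.
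\end{proposition}

\begin{proof}
For $d\le2$, the covering involution determines the branch curve up to $\Aut Y$. For $d=3$, the classes $E$ and $A$ determine the embedding $S\subset Y$ up to $\Aut Y$, since $E$ defines $\pi\colon S\to\PP^1$ and $\pi_*\O_S(A)=\cE_k$. The groups $\Aut S$ and $\Pic(S)$ are countable. So a given surface arises from at most countably many orbits in $|B|$, and the number of moduli is at least $\dim|B|-\dim\Aut Y=18$. As $A$ and $E$ are independent, it is exactly $18$, and the very general member has Picard rank $2$.

The lattice $\ZZ A\oplus\ZZ E$ has discriminant $-d^2$. If it is smaller than $\Pic(S)$, then $d\in\{2,3\}$ and $\Pic(S)$ is unimodular. We can then complete $E$ to a basis $E,D$ with $D.E=1$ and, after adding a multiple of $E$ to $D$, with $D^2=-2$. The class $D$ is effective by Riemann--Roch. Write $A=dD+bE$. From $A.D\ge0$ we get $b\ge 2d$, hence $A^2=2d(b-d)\ge 2d^2>2k$, a contradiction.
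\end{proof}

\begin{corollary}\label{three}
For every $g\ge3$, the space $\cF_g$ contains three distinct unirational Noether--Lefschetz divisors.
\end{corollary}

\begin{proof}
For $d\in\{1,2,3\}$, write $g-1=k+md$ with $1\le k\le d$ and $m\ge0$. On the members of the family $(d,k)$, the class $L=A+mE$ is nef of square $2g-2$, and it is primitive by Proposition~\ref{eighteen}. This gives a rational map $|B|\dashrightarrow\cF_g$ whose image is dense in a Noether--Lefschetz divisor. The Picard lattice at a very general point of this divisor has discriminant $-d^2$, so the three divisors are distinct.
\end{proof}

\subsection{Application: the number of unirational divisors}

\begin{corollary}\label{many}
If $g-1$ has $r\ge1$ distinct prime factors, then $\cF_g$ contains at least $2+2^{r-1}$ unirational Noether--Lefschetz divisors.
\end{corollary}

\begin{proof}
There are $2^{r-1}$ factorizations $g-1=ab$ with coprime positive integers $a\le b$. For each of them, polarize the family $(1,1)$ by $L=aA+(b-a)E$, which is nef and primitive of square $2ab$. On a very general member, the primitive isotropic classes are $\pm E$ and $\pm(A-E)$, and their degrees are $\pm a$ and $\pm b$. Different factorizations therefore give different divisors. The cases $d=2,3$ of Corollary~\ref{three} give two more.
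\end{proof}

\section{Equations of the general $K3$ surface of genus 11}

\begin{theorem}\label{main}
For general $q\in U$, Algorithm~\ref{algo} can be carried out on $C_q$, and it returns a smooth $K3$ surface $S_q\subset\PP^{11}$ of genus $11$ with hyperplane section $C_q$. The assignment $q\mapsto S_q$ is a dominant rational map $\Aff^{33}\dashrightarrow\cF_{11}$.
\end{theorem}

The proof occupies this section. We write $\Phi\colon\bigwedge^2H^0(L)\to H^0(\Omega_S(2L))$ for the Gaussian map $v\wedge w\mapsto v\,dw-w\,dv$.

\subsection{Two special surfaces}

\begin{lemma}\label{examples}
For a general $(S,L)\in\cF_{11}$,
\begin{enumerate}
\item[(a)] $H^1(\Omega_S(L))=0$;
\item[(b)] $\Phi$ is surjective.
\end{enumerate}
\end{lemma}

Part (a) is known from \cite{MM} and \cite[Section 5.2]{Be} (see also \cite{To}), and the surface on which we verify it goes back to the theorem of Mori and Mukai (see \cite{Ve}).

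\begin{proof}
The conditions $h^1(\Omega_S(L))=0$, $h^0(\Omega_S(2L))\le60$ and $\operatorname{rk}\Phi\ge60$ are open among polarized surfaces, and $\cF_{11}$ is irreducible. So it suffices to verify each of them on one surface with an ample class of square $20$. Such a class is always primitive.

(a) Choose $S$ with $\Pic(S)=\ZZ H\oplus\ZZ E$ and intersection matrix
\[
\begin{pmatrix}8&6\\6&0\end{pmatrix}.
\]
All squares are divisible by $4$, so there are no $(-2)$-curves. After a common change of sign, $H$ is ample, $|E|$ is an elliptic pencil, and $L=H+E$ is ample of square $20$. An elliptic curve of degree $e$ spans with $H$ a sublattice of discriminant $-e^2$, so $6$ divides $e$. By Theorem~\ref{SD}, $|H|$ embeds $S$ in $\PP^5$ as an intersection of three quadrics.

Since $(H-E)^2=-4$, neither $H-E$ nor $E-H$ is effective, and by Riemann--Roch neither has any cohomology. Consider the sequence of the pencil $|E|$, the Euler sequence and the conormal sequence:
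\begin{gather*}
0\to\O_S(H-E)\to H^0(E)\otimes\O_S(H)\to\O_S(L)\to0,\\
0\to\Omega_{\PP^5}|_S(L)\to H^0(H)\otimes\O_S(E)\to\O_S(L)\to0,\\
0\to\O_S(E-H)^{\oplus3}\to\Omega_{\PP^5}|_S(L)\to\Omega_S(L)\to0 .
\end{gather*}
By the first, $H^0(H)\otimes H^0(E)\to H^0(L)$ is bijective. The second then gives $H^1(\Omega_{\PP^5}|_S(L))=0$, and the third gives (a).

(b) Let $S=\{h=0\}$ be a general surface of bidegree $(2,3)$ in $X=\PP^1\times\PP^2$, and let $L=\O_S(1,2)$, so that $L^2=20$. The space
\[
H^0(\Omega_X(2,4))=\bigl(H^0(\Omega_{\PP^1}(2))\otimes H^0(\O_{\PP^2}(4))\bigr)\oplus\bigl(H^0(\O_{\PP^1}(2))\otimes H^0(\Omega_{\PP^2}(4))\bigr)
\]
has dimension $15+3\cdot15=60$. It is spanned by the forms $z^2(v\,dw-w\,dv)$, where $v,w$ are linear forms on one of the two factors and $zv$ has bidegree $(1,2)$. Such a form restricts to $\Phi(zv\wedge zw)$ on $S$. It therefore suffices to show that $h^0(\Omega_S(2L))\le60$ and that the restriction $H^0(\Omega_X(2,4))\to H^0(\Omega_S(2L))$ is injective. We use the sequences
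\begin{gather*}
0\to\Omega_X(0,1)\xrightarrow{\ h\ }\Omega_X(2,4)\to\Omega_X(2,4)|_S\to0,\\
0\to\O_S(0,1)\xrightarrow{\ dh\ }\Omega_X(2,4)|_S\to\Omega_S(2L)\to0 .
\end{gather*}
By the K\"unneth formula, $\Omega_X(0,1)$ has $h^0=0$ and $h^1=3$. Since $\O_X(-2,-2)$ has no cohomology, the sections of $\O_S(0,1)$ are the linear forms on $\PP^2$, and $H^1(\O_S(0,1))=0$. Hence $h^0(\Omega_S(2L))\le60+3-3$.

Suppose that $\theta\in H^0(\Omega_X(2,4))$ restricts to zero. Then $\theta|_S=\ell(y)\,dh$ for a linear form $\ell$ in the coordinates $y$ of $\PP^2$. Let $t$ be an affine coordinate on $\PP^1$. The coefficient of $dt$ in $\theta$ is a quartic $p(y)$ independent of $t$, and on $S$ we have
\[
p(y)=\ell(y)\,\frac{\partial h}{\partial t}(t,y).
\]
As $h$ is quadratic in $t$, the derivative takes opposite nonzero values at the two points of $S$ over a general $y$. Thus $\ell=0$, and the first sequence gives $\theta=0$.
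\end{proof}

\subsection{Recovering the surface from a hyperplane section}
Theorem~\ref{SD} applies to the surfaces of Picard rank one in $\cF_{11}$, and its conclusion is an open condition. We may thus fix a dense open set $\cF^\circ\subset\cF_{11}$ of smooth projectively normal surfaces $S\subset\PP^{11}$ which satisfy (a) and (b), and whose ideal $I_S$ is generated by quadrics. There are $78-42=36$ independent quadrics. We denote the normal bundle of $S$ by $N$.

\begin{lemma}\label{normal}
Let $C$ be any hyperplane section of $S\in\cF^\circ$. Then $H^0(N(-1)|_C)$ is spanned by the images of $\partial/\partial x_0,\dots,\partial/\partial x_{11}$.
\end{lemma}

\begin{proof}
We show that each of the maps
\[
\CC^{12}\to H^0(T_{\PP^{11}}(-1)|_S)\to H^0(N(-1))\to H^0(N(-1)|_C)
\]
is surjective. Their cokernels inject into $H^1(\O_S(-1))$, $H^1(T_S(-1))$ and $H^1(N(-2))$. The first group is zero by Kodaira vanishing, and the second is zero by (a) and Serre duality.

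The third is dual to $H^1(N^\vee(2))$. The map $\Phi$ factors through $H^0(\Omega_{\PP^{11}}(2)|_S)$. So, by (b) and the conormal sequence, $H^1(N^\vee(2))$ injects into $H^1(\Omega_{\PP^{11}}(2)|_S)$. By the Euler sequence, the latter is the cokernel of $H^0(L)\otimes H^0(L)\to H^0(2L)$, which is zero.
\end{proof}

\begin{proposition}\label{recover}
Let $C=S\cap\{x_0=0\}$ be any hyperplane section of $S\in\cF^\circ$. Then Algorithm~\ref{algo} can be carried out on $C$, and for all choices its output is projectively equivalent to $S$.
\end{proposition}

\begin{proof}
Since $S$ is projectively normal, the ideal $I$ of $C$ is obtained from $I_S$ by setting $x_0=0$. So $I$ is generated by $36$ independent quadrics, and any basis $f$ of them lifts to a row of generators
\[
F=f+x_0u+x_0^2c
\]
of $I_S$, where $u$ is linear in $x_1,\dots,x_{11}$ and $c$ is constant.

\emph{These rows $u$ and $c$ solve the two systems.} The entries of $FR$ lie in the prime ideal $I_S$ and are divisible by $x_0$. Hence $FR=x_0FM$ for a matrix $M=R'+x_0R''+\cdots$. Comparing the coefficients of $x_0$ and of $x_0^2$, we find $uR=fR'$ and $cR=uR'+fR''$.

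\emph{The solutions of \eqref{first} are spanned by $u$ and the rows $\partial f/\partial x_i$.} The rows $\partial f/\partial x_i$ are solutions, as one sees by differentiating $fR=0$. Any solution $v$ defines a homomorphism $I\to\CC[x_1,\dots,x_{11}]/I$ of degree $-1$ with $f_j\mapsto v_j$, and hence a section of $N_{C/\PP^{10}}(-1)=N(-1)|_C$. This section determines $v$, because $I$ contains no linear form. By Lemma~\ref{normal}, $v$ is a linear combination of the twelve rows
\begin{equation}\label{jacobian}
\frac{\partial F}{\partial x_0}\Big|_{x_0=0}=u,\qquad \frac{\partial F}{\partial x_i}\Big|_{x_0=0}=\frac{\partial f}{\partial x_i}\quad(1\le i\le 11).
\end{equation}

\emph{The system \eqref{second} has at most one solution.} Otherwise $eR\equiv0$ for a constant row $e\neq0$. Then $x_1e,\dots,x_{11}e$ are independent solutions of \eqref{first}, so together with at most one further row they span all solutions. The values of the solutions at a point of $C$ then span a space of dimension at most $2$. But the rows \eqref{jacobian} form the Jacobian matrix of the smooth surface $S$ along $C$, which has rank $9$.

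To conclude, consider a change of coordinates $x_0\mapsto\lambda_0x_0$, $x_i\mapsto x_i+\lambda_ix_0$ with $\lambda_0\ne0$. It preserves $f$ and replaces $u$ by
\begin{equation}\label{change}
\lambda_0u+\sum_{i=1}^{11}\lambda_i\frac{\partial f}{\partial x_i}.
\end{equation}
If $u$ were in the span of the rows $\partial f/\partial x_i$, we could arrange that $u=0$. Uniqueness in \eqref{second} would then give $c=0$, and $S$ would be singular at $(1:0:\dots:0)$. Therefore the choices allowed in step (2) are exactly the rows \eqref{change} with $\lambda_0\neq0$. Each of them comes from the equations of $S$ in suitable coordinates, and by uniqueness step (3) finds the last term of those equations.
\end{proof}

\subsection{Rational curves and parameter count}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the incidence correspondence
\[
Z=\{(q,S)\;:\;C_q\text{ is projectively equivalent to a hyperplane section of }S\}\subset U\times\cF^\circ .
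\]
It is constructible. Indeed, it is the image of a locally closed subset of the product of $U$ with the Hilbert scheme of surfaces in $\PP^{11}$, namely the set where $S\in\cF^\circ$ and $S\cap\{x_0=0\}$ is an integral curve containing $C_q$. The projection $Z\to U$ is injective by Proposition~\ref{recover}.

The projection $Z\to\cF^\circ$ is dominant. To see this, let $S$ be very general. By Theorem~\ref{rational}, it has an integral rational hyperplane section $C$ with $11$ nodes, and $C$ is embedded by the complete system $|\omega_C|$. Let $q_i$ be a binary quadric vanishing at the two points of the normalization $\PP^1$ over the $i$-th node. The form $(s\,dt-t\,ds)/q_i$ has simple poles with opposite residues at these two points, and no other poles. These eleven forms are thus a basis of $H^0(\omega_C)$, and $C$ is projectively equivalent to $C_q$.

The group $(\CC^*)^{11}\times\mathrm{SL}_2$ acts on $U$ by rescaling the $q_i$ and by substitutions in $s,t$. This action preserves $C_q$ up to projective equivalence. Its stabilizers are finite, because they preserve a set of $22$ points of $\PP^1$. So the nonempty fibers of $Z\to\cF^\circ$ have dimension at least $14$. Hence $Z$ contains an irreducible locally closed subset $Z_0$ which dominates $\cF_{11}$ and satisfies
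\[
\dim Z_0\ge19+14=33=\dim U .
\]
The injective morphism $Z_0\to U$ is therefore birational. Composing its inverse with the second projection gives a dominant rational map $U\dashrightarrow\cF_{11}$. By Proposition~\ref{recover}, Algorithm~\ref{algo} computes the equations of the image of a general $q$.
\end{proof}

\begin{remark}
The algorithm never leaves the field generated by the coefficients of the $q_i$. So general quadrics with integer coefficients give a surface over $\QQ$. We have not implemented the algorithm, and we make no claim about its running time.
\end{remark}

\section{Approaches to genus 11 -- a comparison}\label{comparison}

The following table records from which object each approach recovers the $K3$ surface, and by what means.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
source & starting object & main tools\\ \hline\hline
\cite{Muk} & general smooth curve & rank two Brill--Noether loci\\ \hline
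\cite{CLM} & general smooth curve & degeneration to a union of planes\\ \hline
\cite{CD,Ba} & general nodal curve & degeneration to cones and graph curves\\ \hline
\cite{HS} & Gushel--Mukai fourfold & a congruence of conics, Hodge theory\\ \hline
\cite{RO} & codimension two linear section & negative universal deformations\\ \hline
this note & eleven binary quadrics & Lemma~\ref{examples} and two linear systems\\ \hline
\end{tabular}
\end{center}

\medskip
In the extension theory of canonical curves, the hard step is to prove that the obstruction to solving \eqref{second} vanishes (see \cite{Wa,CDS}). That step does not arise here. We only lift curves that are already known to lie on a $K3$ surface, and the parameter count shows afterwards that the general curve $C_q$ is one of them.

\end{document}
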